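# A short proof, and a correction, of Merker's partial algebraicity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merker's theorem asserts that if a holomorphic map on a minimal generic real algebraic manifold $M$ has transcendence degree $\kappa$, then the real Zariski closure of its image is generically a holomorphic product with a $\kappa$-dimensional polydisc. We show that this is false as printed in every codimension $\operatorname{codim} M\ge 3$. We prove it as printed in codimension at most $2$, and for CR-submersive maps in any codimension. We also prove a corrected version under the original hypotheses. The central step, previously a long propagation argument, takes one page of field theory.

## 1. Results

### Setting

A holomorphic function is *Nash* if it is algebraic over the rational functions. A real-analytic submanifold is *real algebraic* if it lies in a real algebraic set of the same dimension. We write $T^c=T\cap iT$ for complex tangent spaces and $\Delta$ for the unit disc.

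Throughout:

- $M\subset\mathbb C^n$ is a connected generic real algebraic submanifold of codimension $d$, minimal at some point.
- $f$ is a holomorphic map from a connected neighbourhood of $M$ to $\mathbb C^{n'}$.
- $\kappa$ is the transcendence degree of $\mathbb C(z,f)$ over $\mathbb C(z)$. We number the components so that $g=(f_1,\dots,f_\kappa)$ is a transcendence basis.
- $\Sigma$ is the smallest real algebraic set containing $f(M)$. It is called $\Sigma''$ in [Me].

"Zariski-generic" means outside a proper real algebraic subset. We put $d'=\dim_{\mathbb R}(T_q\Sigma/T^c_q\Sigma)$ at a Zariski-generic point $q\in\Sigma$.

The main theorem of [Me], Theorem 2.5, asserts the following.

> **(P)** Near a Zariski-generic point of $\Sigma$ there are holomorphic Nash coordinates in which $\Sigma=\Delta^\kappa\times\underline\Sigma$, with $\underline\Sigma\subset\mathbb C^{n'-\kappa}$ real algebraic.

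**We do not prove (P) in this generality, because it is false.** We prove three theorems instead.

**Theorem A (corrected theorem).** For every $p$ in a dense open subset of $M$, there are a neighbourhood $U$ of $p$, a polydisc $D\subset\mathbb C^\kappa$ centred at $g(p)$, and a Nash map $h:U\times D\to\mathbb C^{n'}$ of the form $h(z,t)=(t,h'(z,t))$, such that:

1. $f(z)=h(z,g(z))$ near $p$.
2. Every real polynomial vanishing on the graph of $f|_M$ vanishes at $(z,h(z,t))$ for all $z\in M\cap U$ and $t\in D$.
3. For some real algebraic submanifold $N\subset M$ through $p$, the map $h$ sends $N\times D$ diffeomorphically onto a neighbourhood of $f(p)$ in $\Sigma$.

Part 3 is (P) with two changes. The product coordinates are real algebraic and holomorphic along the polydisc, and the base point is a generic point of $f(M)$.

**Theorem B (the printed conclusion).** Statement (P) holds in each of the following cases:

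- (a) $d\le2$;
- (b) $d\le d'+1$, or $d'=0$;
- (c) $df(T^c_pM)=T^c_{f(p)}\Sigma$ for all $p$ in some nonempty open subset of $M$.

**Theorem C (sharpness).**

1. For every $d\ge3$ and $\kappa\ge1$ there is an example in which $\Sigma$ is a smooth hypersurface with no nonzero germ of a tangent holomorphic vector field. In particular, (P) fails.
2. There is an example with $\kappa=1$ in which an open, Zariski-dense part of $\Sigma$ contains no complex curve.

Thus the bound in (a) is optimal, and both changes made in Theorem A are necessary.

The standard applications survive. By Theorem A, a real algebraic set containing $f(M)$ contains complex Nash manifolds of dimension $\kappa$. So $f$ is algebraic if that set contains no complex curve. By Theorem B(c), a biholomorphism of $M$ onto a holomorphically nondegenerate real algebraic manifold is algebraic.

### Earlier work and what is new

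The last statement is due to Baouendi, Ebenfelt and Rothschild [BER1], extending Webster [W]. Zaitsev [Z] treated targets without complex curves, by iterating a reflection of jets along Segre sets. Coupet, Meylan and Sukhov [CMS] bounded $\kappa$ for Segre-transversal $M$.

The heart of [Me] is Proposition 4.16: the components of $(g,\bar g)$ are algebraically independent over the rational functions on $M$. Its proof rests on §§5–8 of that paper, which develop orbits of algebraic flows and extend the separate algebraicity theorem of Sharipov and Sukhov [SS]. Mir [Mi, §3] proved a more general form of the underlying algebraicity statement. He adapts methods of [MMZ1] and uses iterated Segre maps and Artin approximation. An analogue of Theorem A(1)–(2) for smooth CR maps is proved in [MMZ2] from a meromorphic extension theorem.

Section 2 proves the independence statement without Segre sets, orbit theory, separate algebraicity, approximation or extension theorems. Three ingredients of our proofs are borrowed:

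- differentiating a shortest linear relation, which is classical in differential algebra [K] and is used in [CMS, Me, MMZ2];
- enlarging a manifold along a non-tangent vector field, as in [Me, §8];
- the map $h$, and the straightening by Taylor coefficients in Section 4, as in [Me, §§4, 9].

The simplification is the symmetric identity (1) below. It reduces propagation of algebraicity to functions that are *constant* in the direction of propagation. I have not found this argument, the counterexamples, or the threshold $d=2$ in the literature.

### Standard facts used

Besides elementary field theory, analytic and algebraic geometry, and Baire's theorem, we use the following.

- Nash functions are preserved by differentiation, composition and the implicit function theorem [BER2, Ch. V].
- The generic rank of a Nash map equals the transcendence degree over $\mathbb C$ of its components (the Jacobian criterion).
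- A real-analytic CR manifold is minimal at $p$ exactly when the sections of $T^{1,0}$ and $T^{0,1}$, with their iterated brackets, span the complexified tangent space at $p$ [BER2, Ch. I]. On a connected manifold, this holds on a dense open set once it holds at one point.
- A holomorphic function on a connected open set that vanishes on a nonempty generic submanifold is zero.

No result of [Me] is used.

## 2. The independence proposition

**Proposition.** Let $X\subset\mathbb C^\ell_x$ be a connected open set with two systems of Nash coordinates, $(z,u)$ and $(\zeta,v)$. Suppose that the fields $\partial_{u_j}$, $\partial_{v_j}$ and their iterated brackets span the tangent space at every point. Let $a,b$ be finite tuples of holomorphic functions on $X$ with $\partial_ua=0$ and $\partial_vb=0$.

If each of $a$ and $b$ is algebraically independent over $\mathbb C(x)$, then so is $(a,b)$.

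**Proof.** Let $R$ be a polynomial with $R(x,a,b)=0$. We show that $R=0$.

Let $F$ be the smallest field of meromorphic functions on $X$ that contains $x,z,u,\zeta,v,a,b$ and the coefficients of $R$, and is closed under the partial derivatives of both coordinate systems. It is countably generated over $\mathbb Q$, so it is **countable**. Consider its subfields
$$K=\{e\in F:\ e\text{ is algebraic over }\mathbb C(x)\},$$
$$A=\{e\in F:\partial_ue=0\},\qquad B=\{e\in F:\partial_ve=0\}.$$
Writing composita as products, put
$$E=KA\cap KB,\qquad A_0=A\cap KB,\qquad B_0=B\cap KA.$$

Both $K$ and $B$ are closed under $\partial_\zeta$ and $\partial_v$, hence so is $KB$. By the chain rule, each $\partial_{u_j}$ is a $K$-linear combination of these derivations. So $KB$ is closed under $\partial_u$.

*Step 1. Elements of $A$ that are linearly independent over $A_0$ are linearly independent over $KB$.*

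Otherwise, take a nontrivial relation over $KB$ with the fewest terms, and normalize one coefficient to $1$. Applying $\partial_{u_j}$ gives a shorter relation over $KB$, which must be trivial. So all coefficients of the original relation lie in $A\cap KB=A_0$, a contradiction.

*Step 2. We have*
$$KA_0=E=KB_0. \tag{1}$$

Clearly $KA_0\subset E$. Let $e\in E$. Since $e\in KA$, we can write
$$e=\frac{\sum_i p_i\alpha_i}{\sum_i q_i\alpha_i},\qquad p_i,q_i\in KA_0,$$
where the $\alpha_i\in A$ are linearly independent over $A_0$. The relation $\sum_i(eq_i-p_i)\alpha_i=0$ has coefficients in $KB$. By Step 1, $eq_i=p_i$ for every $i$. Some $q_i$ is nonzero, so $e\in KA_0$. The other equality follows by symmetry.

*Step 3. We have $E=K$.*

Let $G\subset X$ be the set of points at which every element of $F$ is holomorphic. It is the complement of countably many proper analytic subsets, so it is nonempty by Baire's theorem.

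Consider Nash embeddings $\gamma:T\to X$ whose image meets $G$, where $T$ is a ball in some $\mathbb C^k$, $k\ge0$. For such a $\gamma$, the set $\gamma^{-1}(G)$ is dense in $T$, again by Baire's theorem. Moreover, $e\mapsto e\circ\gamma$ is a field homomorphism from $F$ to the meromorphic functions on $T$, and it sends $K$ to algebraic functions.

Call $\gamma$ *tame* if $e\circ\gamma$ is algebraic for every $e\in E$. By (1), **it suffices to check this on $A_0$ alone, or on $B_0$ alone.**

A point of $G$ is tame. Take a tame $\gamma$ with $k$ maximal, and suppose $k<\ell$. The fields $\partial_{u_j},\partial_{v_j}$ cannot all be tangent to $\gamma(T)$, since their brackets would then be tangent too. By symmetry, assume that $\partial_{u_1}$ is not tangent at $\gamma(t_0)$. By density, we may take $\gamma(t_0)\in G$.

Let $\gamma'(t,\lambda)$ be obtained from $\gamma(t)$ by adding $\lambda$ to $u_1$ in the coordinates $(z,u)$. On a small ball about $(t_0,0)$, this is a Nash embedding of dimension $k+1$ whose image meets $G$. For every $e\in A_0$ we have, near $(t_0,0)$,
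$$e(\gamma'(t,\lambda))=e(\gamma(t)),$$
which is algebraic. So $\gamma'$ is tame, contradicting maximality. Hence $k=\ell$. Then $\gamma$ is a Nash chart, and $E=K$.

*Conclusion.* By Step 3, $A_0$ is algebraic over $\mathbb C(x)$. So the monomials $a^\mu$ are linearly independent over $A_0$, and by Step 1 also over $KB$. Write
$$0=R(x,a,b)=\sum_\mu R_\mu(x,b)\,a^\mu .$$
Each $R_\mu(x,b)$ lies in $KB$, so it vanishes. Since $b$ is algebraically independent over $\mathbb C(x)$, every polynomial $R_\mu$ is zero. ∎

## 3. Proof of Theorem A

For a holomorphic map $\varphi$, write $\bar\varphi(\zeta)=\overline{\varphi(\bar\zeta)}$.

**The target.** Let $I\subset\mathbb C[w,\omega]$ be the ideal of polynomials $P$ with $P(f(z),\overline{f(z)})=0$ on $M$. Since $M$ is connected and real-analytic, $I$ is prime, and it does not change when $M$ is replaced by a nonempty open subset.

The zero set $\Sigma^c$ of $I$ is an irreducible variety, invariant under $\iota(w,\omega)=(\bar\omega,\bar w)$. The map $w\mapsto(w,\bar w)$ identifies $\Sigma$ with the fixed set of $\iota$ in $\Sigma^c$. At its points where $\Sigma^c$ is smooth, $\Sigma$ is therefore a real manifold with complexification $\Sigma^c$. By the definition of $I$, any nonempty Zariski-open subset of $\Sigma^c$ contains $f(p)$ for all $p$ in a dense open subset of $M$.

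It suffices to find, inside any nonempty open subset of $M$, a nonempty open set of points $p$ as in the theorem. So we may shrink $M$ freely.

**Part 1.** For $j>\kappa$, let $P_j(z,g,Y)$ be the minimal polynomial of $f_j$ over $\mathbb C(z,g)$, with denominators cleared. The holomorphic function $(\partial_YP_j)(z,g,f_j)$ is not identically zero. Since $M$ is generic, there is a minimal point $p_0\in M$ at which none of these functions vanishes.

The implicit function theorem gives Nash functions $h_j(z,t)$ near $(p_0,g(p_0))$ with $f_j(z)=h_j(z,g(z))$. Put $h_j=t_j$ for $j\le\kappa$. This defines $h$ on some $U\times D$.

**Applying the Proposition.** Let $\rho(z,\bar z)=0$ be $d$ independent real Nash equations of $M$ near $p_0$, and put $m=n-d$. Number the coordinates so that $\det(\partial\rho_i/\partial z_{m+j})\ne0$ at $p_0$.

Let $X$ be a small connected neighbourhood of $(p_0,\bar p_0)$ in the complexification $\{\rho(z,\zeta)=0\}$. We regard $M$, after shrinking, as the generic submanifold $\{\zeta=\bar z\}$ of $X$. Put
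$$u=(\zeta_1,\dots,\zeta_m),\qquad v=(z_1,\dots,z_m).$$
Both $(z,u)$ and $(\zeta,v)$ are Nash coordinates on $X$. Along $M$, the fields $\partial_u$ span $T^{0,1}M$ and the fields $\partial_v$ span $T^{1,0}M$. So minimality gives the bracket condition on $X$, if $X$ is small enough.

The tuple $g(z)$ is algebraically independent over $\mathbb C(z,u)$, and $\bar g(\zeta)$ is algebraically independent over $\mathbb C(\zeta,v)$. The two coordinate systems define the same algebraic functions. So the Proposition applies with $x=(z,u)$, $a=g(z)$ and $b=\bar g(\zeta)$. Writing $D^*=\{\bar t:t\in D\}$, we obtain:

> $(\ast)$ If $\phi\not\equiv0$ is Nash on $X\times D\times D^*$, then $\phi(p,\bar p,g(p),\overline{g(p)})\ne0$ for all $p$ in a dense open subset of $M$.

Indeed, $\phi$ satisfies an equation $\sum_k c_k(x,t,\tau)\phi^k=0$ with polynomial coefficients and $c_0\ne0$. If $(\ast)$ failed, then $c_0(x,a,b)$ would vanish on a nonempty open subset of $M$, hence on $X$. This contradicts the Proposition.

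**Part 2.** If $P(z,\bar z,w,\bar w)$ vanishes on the graph of $f|_M$, then $(\ast)$ forces
$$P\big(z,\zeta,h(z,t),\bar h(\zeta,\tau)\big)\equiv0\quad\text{on }X\times D\times D^*. \tag{2}$$
Now set $\zeta=\bar z$ and $\tau=\bar t$.

**Part 3.** By (2), the Nash map $H=(h(z,t),\bar h(\zeta,\tau))$ sends $X\times D\times D^*$ into $\Sigma^c$. Its image contains $f(M)$, so it is Zariski dense in $\Sigma^c$. By the Jacobian criterion, $H$ has generic rank $\dim\Sigma^c$.

Apply $(\ast)$ to a nonzero minor of that size. For $p$ in a dense open subset of $M$, we find that $\Sigma^c$ is smooth at $f(p)$ and that $H$ is a submersion onto $\Sigma^c$ at $(p,\bar p,g(p),\overline{g(p)})$. At that point, $dH$ is the complexification of the differential of $h|_{M\times D}$. Hence
$$dh:\ T_pM\times\mathbb C^\kappa\longrightarrow T_{f(p)}\Sigma\quad\text{is onto.} \tag{3}$$

Since $h=(t,h')$, the map $dh$ is injective on $0\times\mathbb C^\kappa$. Cut $M$ by a suitable transverse real affine subspace through $p$ to obtain $N$ such that $dh$ is bijective on $T_pN\times\mathbb C^\kappa$. After shrinking $N$ about $p$ and $D$ about $g(p)$, the inverse function theorem finishes the proof. ∎

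## 4. Proof of Theorem B

Among the coordinates $w$, choose a maximal tuple $y=(y_1,\dots,y_e)$ that is algebraically independent on $\Sigma^c$. Complete it to a transcendence basis of $\mathbb C(\Sigma^c)$ by a tuple $\chi=(\chi_1,\dots,\chi_{m'})$ chosen among the coordinates $\omega$.

On a nonempty Zariski-open set $\Omega$ of smooth points of $\Sigma^c$, the functions $(y,\chi)$ are local coordinates. Near a point of $\Omega$, the variety $\Sigma^c$ has Nash equations
$$w=W(y),\qquad \omega=Q(y,\chi).$$
Here $W$ does not involve $\chi$, because $w$ is algebraic over $\mathbb C(y)$. On $\Sigma\cap\Omega$, the space $T^{0,1}\Sigma=\ker dw$ is spanned by the fields $\partial_\chi$. Thus $d'=e-m'$.

All derivatives of $Q$ are rational functions on $\Sigma^c$, by implicit differentiation. Let $r$ be the rank over $\mathbb C(\Sigma^c)$ of the family of all gradients $\partial_y\partial_\chi^\alpha Q_j$, and put $\delta=e-r$. Shrink $\Omega$ so that one fixed $r\times r$ minor has no zero on it.

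**Step 1. Near every $q\in\Sigma\cap\Omega$, we have $\Sigma=\Delta^\delta\times\underline\Sigma$ in Nash coordinates.**

Expand $Q=\sum_\alpha Q_\alpha(y)(\chi-\chi_q)^\alpha$. The components of the $Q_\alpha$ form a family of Nash functions of constant rank $r$ near $y_q$. Choose $r$ of them with independent differentials, call them $\xi$, and complete them to Nash coordinates $(s,\xi)$ on the $y$-space, with $s\in\mathbb C^\delta$. Every $Q_\alpha$, and hence $Q$, is independent of $s$.

Let $\nu$ consist of the functions $w_j-W_j(y)$ for the coordinates $w_j$ not in $y$. Then $(s,\xi,\nu)$ are Nash coordinates on $\mathbb C^{n'}$ near $q$, and locally
$$\Sigma^c=\{\nu=0,\ \omega=Q(\xi,\chi)\}.$$
So $\Sigma^c$ is locally invariant under small translations of $s$, acting on $w$ with $\omega$ fixed. By the symmetry $\iota$, it is also invariant under the conjugate translations, acting on $\omega$ with $w$ fixed. Applying both shows that $\Sigma$ is locally invariant under translations of $s$. Hence it is the product of a polydisc with its real algebraic slice $\{s=s(q)\}$.

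It remains to show $\delta\ge\kappa$, since extra disc factors can be absorbed into $\underline\Sigma$. Fix $p$ as in Section 3 with $q=f(p)\in\Omega$. In case (c), take $p$ in the given open set. Put
$$V=dh(T^c_pM\times\mathbb C^\kappa).$$
This is a complex subspace of $T^c_q\Sigma$.

**Step 2. If $V=T_q^c\Sigma$, then $\delta\ge\kappa$.**

Since $H$ maps into $\Sigma^c$, we have, near the base point,
$$\bar h(\zeta,\tau)=Q\big(y(h(p,t)),\ \chi(\bar h(\zeta,\tau))\big)\qquad\text{whenever }(p,\zeta)\in X.$$
The manifold of these $(\zeta,\tau)$ has tangent space $T^{0,1}(M\times D)$ at the base point. The hypothesis therefore says that $\chi\circ\bar h$ is a submersion on it, so it takes every value near $\chi_q$.

The left side does not involve $t$. Hence $Q(y(h(p,t)),\chi)$ is independent of $t$ for every $\chi$ near $\chi_q$. So $\xi$ is constant on the $\kappa$-dimensional complex manifold $h(p,D)$ near $q$, and $\nu$ vanishes there. The level sets of $(\xi,\nu)$ have dimension $\delta$, so $\kappa\le\delta$.

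**Step 3. The three cases.**

In case (c), the identity $f=h(z,g(z))$ gives $V\supset df(T_p^cM)=T_q^c\Sigma$. Step 2 applies.

For (b), let $k$ be the complex codimension of $V$ in $T^c_q\Sigma$. By (3), $dh$ induces a surjection $T_pM/T^c_pM\to T_q\Sigma/V$. Hence
$$d\ge d'+2k.$$
If $d\le d'+1$, then $k=0$ and Step 2 applies. If $d'=0$, then $\Sigma$ has real dimension $2e$. Near each point of $\Sigma\cap\Omega$ it then equals the complex Nash manifold $\{w=W(y)\}$. We have $e\ge\kappa$ by Theorem A, so (P) holds directly.

Finally, (a) implies (b). ∎

## 5. Proof of Theorem C

### Part 1

Fix $\kappa\ge1$. In $\mathbb C^{4+\kappa}$, with coordinates $(c,z_1,z_2,z_3,s_1,\dots,s_\kappa)$, let
$$M:\qquad z_1+\bar z_1=c\bar c,\qquad z_2+\bar z_3=c^2\bar c .$$
This is a polynomial graph over $(c,\operatorname{Im}z_1,z_3,s)$, so it is connected and irreducible. The two equations and the conjugate of the second can be solved for $\bar z_1,\bar z_2,\bar z_3$. Hence $M$ is generic of codimension $3$.

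**Minimality.** Use $(c,z,s,\bar c,\bar s)$ as coordinates on the complexification. The $(1,0)$ and $(0,1)$ fields are spanned by $\partial_s$, $\partial_{\bar s}$ and
$$L=\partial_c+\bar c\,\partial_{z_1}+2c\bar c\,\partial_{z_2}+\bar c^2\partial_{z_3},\qquad \bar L=\partial_{\bar c}.$$
We compute
$$Z:=[\bar L,L]=\partial_{z_1}+2c\,\partial_{z_2}+2\bar c\,\partial_{z_3},\qquad [L,Z]=2\partial_{z_2},\qquad[\bar L,Z]=2\partial_{z_3}.$$
So $M$ is minimal at every point.

**The map.** Define $f=(a,b,c,t):\mathbb C^{4+\kappa}\to\mathbb C^{3+\kappa}$ by keeping $c$ and setting
$$t_j=e^{s_j},\qquad a=z_1+\sum_{j=1}^\kappa t_jz_2^{\,j},\qquad b=z_3.$$
It has constant rank. Its transcendence degree is $\kappa$, because the $e^{s_j}$ are algebraically independent over the rational functions.

On $M$ we have $z_2=c^2\bar c-\bar b$. So $f(M)$ lies in the smooth irreducible hypersurface
$$\Sigma:\qquad a+\bar a=c\bar c+2\operatorname{Re}\sum_{j=1}^\kappa t_j\,(c^2\bar c-\bar b)^j .$$
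The formulas
$$s_j=\log t_j,\qquad z_3=b,\qquad z_2=c^2\bar c-\bar b,\qquad z_1=a-\sum_j t_jz_2^{\,j}$$
give local inverses of $f:M\to\Sigma$. So $f$ maps every nonempty open piece of $M$ onto an open piece of $\Sigma$, whose Zariski closure is $\Sigma$.

**No tangent holomorphic field.** Write the equation of $\Sigma$ as $\bar a+\phi=0$, where
$$\phi=a-c\bar c-\sum_j t_j(c^2\bar c-\bar b)^j-\sum_j\bar t_j(c\bar c^2-b)^j .$$
Let $Y$ be a germ of a holomorphic vector field tangent to $\Sigma$, so that $Y\phi=0$ on $\Sigma$. The variables $(a,b,c,t,\bar b,\bar c,\bar t)$ are coordinates on the complexification, so $Y\phi$ vanishes identically.

Thus $Y$ annihilates each coefficient of $\phi$, viewed as a polynomial in $(\bar b,\bar c,\bar t)$. The coefficients of
$$1,\qquad \bar t_1,\qquad \bar t_1\bar c^2,\qquad \bar b^{\,j}\quad(1\le j\le\kappa)$$
are, up to sign, $a$, $b$, $c$ and $t_j$. Hence $Y=0$.

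A holomorphic disc factor would give a nonzero tangent holomorphic field. So $\Sigma$ has no such factor at any point, and (P) fails. For $d>3$, multiply $M$ by $d-3$ copies of the sphere $S^3\subset\mathbb C^2$ and let $f$ ignore the new variables. ∎

**Where the original proof fails.** At the end of the proof of [Me, Theorem 4.3], a real diffeomorphism, in our notation $h:N\times D\to\Sigma$, is taken to be a CR diffeomorphism. It is a CR map, but its inverse need not be CR. In the example with $d=3$, take $N=M\cap\{s=\text{const}\}$. Then $N\times D$ has CR dimension $\kappa+1$, while $\Sigma$ has CR dimension $\kappa+2$. The example also contradicts Theorem 3.1 and Corollary 3.3 of [Me].

### Part 2

Let
$$M=\{(x,y,s)\in\mathbb C^3\times\mathbb C^3\times\mathbb C:\ |x|^2=|y|^2=1,\ \langle x,y\rangle=0\}.$$
The group $U(3)$, together with translations in $s$, acts transitively on $M$. In particular, $M$ is connected.

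At $x=(1,0,0)$, $y=(0,1,0)$, the functions $|x|^2$, $|y|^2$, $\langle x,y\rangle$, $\langle y,x\rangle$ have $\partial$-differentials $dx_1$, $dy_2$, $dx_2$, $dy_1$. So $M$ is generic. Their Levi forms on $T^cM$ are $|x_3|^2$, $|y_3|^2$, $x_3\bar y_3$, $y_3\bar x_3$. These are linearly independent, so first brackets span the tangent space modulo $T^cM$. Hence $M$ is minimal.

The map
$$f(x,y,s)=(x+e^sy,\ e^{2s})$$
has $\kappa=1$. By unitary invariance,
$$f(M)=\{(w,\tau)\in\mathbb C^3\times\mathbb C:\ |w|^2=1+|\tau|,\ \tau\ne0\}.$$

The algebraic set $\Sigma=\{(|w|^2-1)^2=|\tau|^2\}$ is the image of the connected manifold $\mathbb C^3\times\mathbb R$ under the real-analytic map
$$(w,\theta)\mapsto\big(w,(|w|^2-1)e^{i\theta}\big).$$
By the identity theorem, both $\Sigma\cap\{|w|>1\}$ and $\Sigma\cap\{|w|<1\}$ are Zariski dense in $\Sigma$.

The first set is $f(M)$, so $\Sigma$ is its Zariski closure. On the second, $\tau\ne0$ and $|w|^2+|\tau|=1$. The function $|w|^2+|\tau|$ is strictly plurisubharmonic where $\tau\neq0$, so this second set contains no complex curve. ∎

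## References

[BER1] M. S. Baouendi, P. Ebenfelt, L. P. Rothschild, *Algebraicity of holomorphic mappings between real algebraic sets in $\mathbb C^n$*, Acta Math. 177 (1996), 225–273.

[BER2] M. S. Baouendi, P. Ebenfelt, L. P. Rothschild, *Real Submanifolds in Complex Space and Their Mappings*, Princeton University Press, 1999.

[CMS] B. Coupet, F. Meylan, A. Sukhov, *Holomorphic maps of algebraic CR manifolds*, Internat. Math. Res. Notices 1999, no. 1, 1–29.

[K] E. R. Kolchin, *Differential Algebra and Algebraic Groups*, Academic Press, 1973.

[Me] J. Merker, *On the partial algebraicity of holomorphic mappings between two real algebraic sets in complex euclidean spaces of arbitrary dimension*, arXiv:math/9906057. All statements and numbers cited here refer to this text.

[Mi] N. Mir, *Algebraic approximation in CR geometry*, J. Math. Pures Appl. 98 (2012), 72–88.

[MMZ1] F. Meylan, N. Mir, D. Zaitsev, *Approximation and convergence of formal CR-mappings*, Internat. Math. Res. Notices 2003; arXiv:math/0205151.

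[MMZ2] F. Meylan, N. Mir, D. Zaitsev, *Holomorphic extension of smooth CR-mappings between real-analytic and real-algebraic CR-manifolds*, Asian J. Math. 7 (2003), 493–510.

[SS] R. Sharipov, A. Sukhov, *On CR-mappings between algebraic Cauchy–Riemann manifolds and separate algebraicity for holomorphic functions*, Trans. Amer. Math. Soc. 348 (1996), 767–780.

[W] S. M. Webster, *On the mapping problem for algebraic real hypersurfaces*, Invent. Math. 43 (1977), 53–68.

[Z] D. Zaitsev, *Algebraicity of local holomorphisms between real-algebraic submanifolds of complex spaces*, Acta Math. 183 (1999), 273–305.
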